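# Automaticity of linear cellular automata by counting initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowland and Yassawi proved that a spacetime diagram of a linear cellular automaton over $\mathbb F_p$ is automatic whenever its initial data are. We give a short, self-contained proof, for both forward and bi-infinite time. Every array in the kernel of the diagram is a diagram of the same cellular automaton, and its initial data lie in a fixed finite set. The proof uses no generating functions, Christol's theorem, shears or convolution theorem.

## 1. Introduction

Fix a prime $p$ and let $\mathbb N=\{0,1,\dots\}$. Let $D$ be a finite product of copies of $\mathbb N$ and $\mathbb Z$. Write the $\mathbb N$-coordinates of a point of $D$ in base $p$ and its $\mathbb Z$-coordinates in base $-p$, with digits $0,\dots,p-1$, padding the shorter expansions with zeros.

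An array $U$ on $D$ with values in a finite set is **automatic** if a finite automaton outputs $U(z)$ on reading the digit vectors of $z$, least significant first. For $D=\mathbb N$, $\mathbb Z$, $\mathbb Z\times\mathbb N$ and $\mathbb Z^2$, this is what [RY] calls $p$-, $(-p)$-, $[-p,p]$- and $[-p,-p]$-automatic, respectively.

Let $(\sigma u)(m)=u(m+1)$. A linear cellular automaton on $\mathbb F_p^{\mathbb Z}$ is an operator
$$\Phi=\sum_{k=-\ell}^{r}\alpha_k\sigma^k,\qquad \alpha_k\in\mathbb F_p,\quad \ell,r\ge 0 .$$
A **diagram** for $\Phi$ is an array $U:\mathbb Z\times T\to\mathbb F_p$, where $T=\mathbb N$ or $T=\mathbb Z$, such that
$$U(m,n+1)=\sum_{k=-\ell}^{r}\alpha_k\,U(m+k,n)\qquad(m\in\mathbb Z,\ n\in T).\tag{1}$$

The following is the main theorem of [RY]. Part (a) is their Corollary 3.15 and part (b) is their Theorem 4.5.

**Theorem 1 (Rowland–Yassawi).** *Let $U$ be a diagram for $\Phi$ whose row $u=U(\cdot,0)$ is automatic.*

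*(a) If $T=\mathbb N$, then $U$ is automatic.*

*(b) If $T=\mathbb Z$ and the half-columns $h_a(n)=U(a,-n)$, $n\in\mathbb N$, are automatic for $-\ell\le a<r$, then $U$ is automatic.*

### Previous proofs

The case of finitely supported $u$ is due to Allouche, von Haeseler, Peitgen, Petersen and Skordev [AHPS, AHPPS]. Gütschow, Nesme and Werner [GNW] extended it to abelian $p$-groups. For automatic data, I know of three approaches.

1. **Algebraic series.** Rowland and Yassawi cut $u$ into two halves. They apply Christol's theorem to each half, and then a two-variable version of that theorem for series supported on cones. They convert the resulting kernels to base $-p$ and add the two diagrams. For (b) they derive a functional equation on each lower quadrant and use the theorems of Christol and Salon.

2. **Convolution.** Nesme [N] extends (a) to finite commutative monoids whose elements have $p$-power periods. He first shows that the diagram grown from a single cell is automatic, and then proves that automaticity is preserved by convolution. Castronuovo, Dennunzio and Margara [CDM, Remark 4.4] take these two steps for finite groups, using a theorem on modular counting for the second.

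3. **Recurrences on an orthant.** Prunescu [P], and then Dumitru and Prunescu [DP], treat recurrences on $\mathbb N^d$ with automatic boundary values. For nonnegative offsets, [DP] writes the generating series as an automatic series divided by a polynomial and builds an automaton by coefficient selection. This elementary argument is the closest to ours, and it covers (a) when $r=0$ and $u$ is supported on $\mathbb N$. For negative offsets, [DP] uses algebraic Weierstrass division. To deduce Theorem 1 from results on an orthant, one must still split the diagram, change coordinates and reassemble the pieces.

### What is new

The contribution is the proof. We count the kernel of the whole diagram at once, by counting initial data. Given the kernel criterion for automaticity, part (a) consists of the two identities (2) and (3) below. Part (b) adds the same count for columns. The argument never splits $u$ or $U$ into summands, and it does not need the single-cell case first. The kernel criterion, including negative bases, is also proved here, so the proof rests on no cited result.

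The ingredients are classical. The Frobenius identity (2) underlies the algebraic theory of linear cellular automata [MOW, AHPPS], and [RY] uses it when studying invariant sets and measures. Decimations of diagrams were studied in [BHPS]. Confining a kernel to a finite-dimensional space is familiar from the proof of Christol's theorem [AS, Chapter 12].

Sections 2 and 3 contain the entire proof. Section 4 gives by-products, including a derivation by hand of the 54-state count that [RY] obtained by computer. We do not revisit the applications in [RY] to invariant sets and measures.

## 2. The kernel criterion

Throughout, $q$ ranges over $1,p,p^2,\dots$, and $|\cdot|$ is the maximum norm. For an array $U$ on $D$ and a point $t\in D$, put
$$U_{q,t}(z)=U(qz+t).$$
The **kernel** $K(U)$ is the set of all $U_{q,t}$ for which every coordinate of $t$ lies in $[0,q)$. Let $K_C(U)$ be the set of all $U_{q,t}$ with $|t|\le Cq$.

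The next lemma is Eilenberg's criterion, adapted to signed bases (compare [AS, Theorems 5.3.2 and 6.6.2] and [RY, Theorem 3.13]).

**Lemma 2.** *For an array $U$ on $D$ with values in a finite set, the following are equivalent:*

*(i) $U$ is automatic;*

*(ii) $K(U)$ is finite;*

*(iii) $K_C(U)$ is finite for every $C$.*

*Proof.* Suppose that for each $q$ we choose a set $S_q\subset D$ of points of norm less than $q$, with $D=S_q+qD$. Then (iii) holds if and only if the set
$$F=\{U_{q,s}: q=1,p,p^2,\dots,\ s\in S_q\}$$
is finite. Indeed, $F\subset K_1(U)$. Conversely, if $t=s+qw$ and $|t|\le Cq$, then $U_{q,t}(z)=U_{q,s}(z+w)$ with $|w|\le C+1$. Taking for $S_q$ the points with coordinates in $[0,q)$ gives (ii)$\Leftrightarrow$(iii).

Now, for $q=p^e$, take for $S_q$ the points with at most $e$ digits. Let $\rho$ negate the $\mathbb Z$-coordinates. The point whose lowest $e$ digits spell $s$, and whose remaining digits spell $z$, is $q\rho^ez+s$. So this choice of $S_q$ is admissible. As $\rho$ is an involution, (iii) holds if and only if there are finitely many arrays
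$$W(z)=U(p^e\rho^ez+s),\qquad e\ge0,\ s\in S_{p^e}.$$

If there are finitely many, they are the states of an automaton for $U$. The initial state is $U$, the digit vector $\delta$ sends $W$ to $z\mapsto W(p\rho z+\delta)$, and the output of $W$ is $W(0)$.

Conversely, given an automaton for $U$, the state reached after the $e$ digits of $s$ determines $W(z)$ for every $z\ne0$. There are finitely many states and finitely many choices of $W(0)$, hence finitely many $W$. ∎

## 3. Proof of Theorem 1

Put $R=\max(\ell,r)$ and $C=R+1$. By Lemma 2, it suffices to show that there are only finitely many arrays
$$V(m,n)=U(qm+i,\;qn+j),\qquad 0\le i,j<q .$$

**Step 1: $V$ is a diagram for $\Phi$.** The operators $\alpha_k\sigma^k$ commute, the characteristic is $p$, and $\alpha_k^q=\alpha_k$. Hence $\Phi^q=\sum_k\alpha_k\sigma^{qk}$, so
$$U(m,n+q)=\sum_k\alpha_k\,U(m+qk,n).\tag{2}$$
At the point $(qm+i,\,qn+j)$, this is equation (1) for $V$.

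**Step 2: row $0$ of $V$ lies in a fixed finite set.** We have
$$V(m,0)=(\Phi^ju)(qm+i).\tag{3}$$
The operator $\Phi^j$ is a linear combination of shifts $\sigma^k$ with $|k|\le Rq$. So $V(\cdot,0)$ is a linear combination of sequences $m\mapsto u(qm+i+k)$ with $|i+k|\le Cq$. It therefore lies in the $\mathbb F_p$-span of $K_C(u)$, which is a finite set by Lemma 2.

When $T=\mathbb N$, a diagram is determined by its row $0$. **This proves (a).**

Now let $T=\mathbb Z$. If $\Phi=0$ then $U=0$, so assume $\Phi\neq0$. Discarding zero outer coefficients only weakens the hypothesis. We may thus assume that $\alpha_r\ne0$ if $r>0$, and that $\alpha_{-\ell}\ne0$ if $\ell>0$. Let $I=\{-\ell,\dots,r-1\}$.

A diagram is determined by its row $0$ and its lower half-columns indexed by $I$. To see this, descend one row at a time. The difference $w$ of two candidates for the next row satisfies $\Phi w=0$ and vanishes on $I$. The recurrence $\Phi w=0$ can be solved for its first and for its last term with nonzero coefficient, so these $\ell+r$ consecutive zeros force $w=0$. It remains to count half-columns, and there is nothing to count if $I$ is empty.

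**Step 3: the lower half-columns of $V$ indexed by $I$ lie in a fixed finite set.** We claim that if $-\ell q\le m<rq$ and $m$ is at distance $d$ from $I$, then
$$U(m,\cdot)\in\operatorname{span}\{\,n\mapsto U(a,n+b)\ :\ a\in I,\ 0\le b\le d\,\}.\tag{4}$$
We use induction on $d$, the case $d=0$ being trivial. If $m\ge r$, then $r>0$ because $m<rq$. So $\alpha_r\neq0$, and (1) gives
$$\alpha_r\,U(m,n)=U(m-r,n+1)-\sum_{k=-\ell}^{r-1}\alpha_k\,U(m-r+k,n).$$
The columns on the right have indices in $[-\ell,m-1]$, so they are closer to $I$, and time is shifted by at most one. This gives (4). If $m<-\ell$, then $\ell>0$, and we solve (1) for its $\alpha_{-\ell}$ term instead. The columns that appear then have indices in $[m+1,r-1]$, and (4) follows in the same way.

Let $c\in I$. Then (4) applies to $m=qc+i$, with $d\le Rq$. Hence the sequence
$$n\mapsto V(c,-n-C)=U(qc+i,\,-qn-Cq+j),\qquad n\in\mathbb N,$$
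is a linear combination of sequences $n\mapsto h_a(qn+Cq-j-b)$ with $a\in I$ and $0\le j+b<Cq$. It therefore lies in the span of $\bigcup_{a\in I}K_C(h_a)$, which is finite by Lemma 2. The remaining entries $V(c,n)$, $-C<n<0$, have only finitely many possible values.

By Steps 1–3 there are finitely many $V$. **This proves (b).** ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### The sheared form

Suppose that $u$ is $p$-automatic on $\mathbb N$ and vanishes on the negative integers. Theorem 3.10 of [RY] says that the shear $(m,n)\mapsto U(m-rn,n)$ is automatic on $\mathbb N^2$.

This follows at once. For $0\le i<q$ we have $qm+i<0$ exactly when $m<0$. So $K(u)$ consists of the extensions by zero of the members of $K(u|_{\mathbb N})$, and $u$ is automatic on $\mathbb Z$. The shear is the diagram of $\sigma^{-r}\Phi$ started at $u$. Its kernel is finite by Theorem 1(a), and so is the kernel of its restriction to $\mathbb N^2$.

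### An explicit automaton

Let $T=\mathbb N$. For $\varepsilon=\pm1$, put $\Phi_\varepsilon=\sum_k\alpha_k\sigma^{\varepsilon k}$, and let $(v,\varepsilon)$ stand for the diagram of $\Phi_\varepsilon$ started at $v$. By (2) with $q=p$, the automaton of Lemma 2 takes the following form. It starts at $(u,1)$, the output of $(v,\varepsilon)$ is $v(0)$, and the transitions are
$$(v,\varepsilon)\xrightarrow{\ (i,j)\ }(v',-\varepsilon),\qquad v'(m)=(\Phi_\varepsilon^{\,j}v)(-pm+i).$$

Only finitely many states are reachable, by Theorem 1(a). Shifts, linear combinations, fixing a digit and testing equality are all effective for automatic sequences. Hence this automaton can be computed from one for $u$.

### A bound, and the example of Rowland and Yassawi

The offsets $i+k$ in Step 2 lie in $[-\ell q,(r+1)q)$. So $V(\cdot,0)$ lies in the span of the sequences $\sigma^sw$ with $w\in K(u)$ and $-\ell\le s\le r$. For $T=\mathbb N$ this gives
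$$|K(U)|\le p^{(\ell+r+1)\kappa},\qquad \kappa=\dim\operatorname{span}K(u).$$

In [RY, Example 3.11], $p=3$ and $\Phi=1+\sigma^{-1}$. For $m\geq0$, the value $u(m)$ is the number of 2s in the ternary expansion of $m$, taken modulo 3. For $m<0$, $u(m)=0$. Starting from an algebraic equation of degree 27, the authors compute a 486-state automaton for $U|_{\mathbb N^2}$ and minimize it to 54 states.

Identity (3) explains this number. Let $\chi$ be the indicator function of $\mathbb N$. For $0\le t<q$ we have $u(qm+t)=u(m)+u(t)\chi(m)$. Since $-q<i-k<q$ for $0\le k\le j$, it follows that
$$V(m,0)=\sum_{k=0}^j\binom jk u(qm+i-k)=a\,u(m)+b\,u(m-1)+c\,\chi(m)+d\,\chi(m-1)$$
for some $a,b,c,d\in\mathbb F_3$ with $a+b=2^j\ne0$. There are $6\cdot 9=54$ such quadruples. So the kernel automaton of $U|_{\mathbb N^2}$ has at most 54 states.

### Abelian $p$-groups, in any dimension

The same two steps work for other alphabets. For $d=1$, the next statement is the abelian group case of Nesme's theorem [N]. We do not recover his result for general monoids.

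**Proposition 3.** *Let $A$ be a finite abelian $p$-group. Let $\Phi=\sum_{k\in\mathbb Z^d,\,|k|\le R}\alpha_k\sigma^k$, where $\alpha_k\in\operatorname{End}(A)$ and $(\sigma^ku)(m)=u(m+k)$. If $u:\mathbb Z^d\to A$ is automatic, then $U(m,n)=(\Phi^nu)(m)$ is automatic on $\mathbb Z^d\times\mathbb N$.*

*Proof.* Choose $s\ge1$ with $p^sA=0$, and let $\Lambda=(\mathbb Z/p^s\mathbb Z)[x_1^{\pm1},\dots,x_d^{\pm1}]$. The ring $\Lambda[y]$ acts on arrays, with the $x_i$ acting as unit shifts in space and $y$ as the unit shift in time.

We use the Cayley–Hamilton theorem: an endomorphism of a finitely generated module over a commutative ring satisfies a monic polynomial over that ring. Apply it to multiplication by $\Phi$ on the $\Lambda$-module $\operatorname{End}(A)[x_1^{\pm1},\dots,x_d^{\pm1}]$. This gives a monic $f\in\Lambda[y]$ with $f(x,\Phi)=0$, and hence $fU=0$.

Put $g=f^{p^{s-1}}$ and $N=\deg_yg$. We have $f(x^p,y^p)\equiv f^p\pmod p$. Raising a congruence modulo $p$ to the power $p^{s-1}$ gives a congruence modulo $p^s$. Thus $g(x^p,y^p)=g^p$, and by iteration $g(x^q,y^q)=g^q$. So $g(x^q,y^q)U=0$, which implies that $gV=0$ for every kernel element $V(m,n)=U(qm+i,qn+j)$.

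Since $g$ is monic, $V$ is determined by its slices at the times $n<N$. For these times,
$$V(m,n)=(\Phi^{qn+j}u)(qm+i),\qquad qn+j<Nq .$$
Each such slice lies in the group generated by the arrays $\beta\circ w$ with $\beta\in\operatorname{End}(A)$ and $w\in K_{RN+1}(u)$. This abelian group is finitely generated by Lemma 2 and is killed by $p^s$, so it is finite. Hence $K(U)$ is finite, and $U$ is automatic. ∎
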